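\documentclass[aps,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Local Gaussian Law for Phase-Space Networks of Frustrated Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground states of the triangular antiferromagnet and of square ice form networks whose spectra look Gaussian on the scale $\sqrt N$, where $N$ is the number of sites. We prove that the Gaussian also gives the correct number of eigenvalues in windows whose width tends to zero. For fixed, free or periodic boundaries with extensive entropy and small perimeter, it holds in windows much wider than $(\ln N)^{-1/2}$. For cube stacks in a box and sphere stacks in a tetrahedron, it holds down to $N^{-1/4}$, up to logarithms. For cube stacks, the cumulative spectrum is Gaussian with error $N^{-3/4}$, up to logarithms, which is below the optimal Berry--Esseen rate $N^{-1/2}$ of general quantum lattice systems. The spectrum is smoothed by isolated kinks of the stack surface, which move as free particles.
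\end{abstract}

\maketitle

\section{1. Introduction}

A geometrically frustrated system has exponentially many ground states, and local moves of zero energy lead from one to another. Han \cite{Han09} proposed to study this phase space as a network, with states as nodes and moves as edges. For the triangular Ising antiferromagnet and for square ice, he found that the eigenvalues of the adjacency matrix have a Gaussian density. The same density has since been reported for other boundary conditions, lattice gases, kagome antiferromagnets and Penrose tilings \cite{Han10,Le26,Xie26}.

The explanation in refs.~\cite{Han09,Xie26} counts closed walks of fixed length, and it leaves two questions open. First, it needs almost all nodes to have nearly the same connectivity. This is inferred from the limit shape of the surface, although a macroscopic shape does not by itself fix a microscopic density. Second, for $N$ sites, limiting moments only resolve windows of width comparable to $\sqrt N$. A hypercube has Gaussian limiting moments too, yet all its eigenvalues are integers.

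The adjacency matrix is also, up to sign, the kinetic term of a quantum dimer or ice Hamiltonian \cite{RK88}. Energy distributions of local Hamiltonians obey a central limit theorem \cite{Hartmann04}. Its sharpest general form is the Berry--Esseen bound of Cramer \textit{et al.} \cite{Cramer26}: the error is $O(N^{-1/2})$ for product states, with extra logarithms for exponentially decaying correlations. Their results for correlated states do not cover random lozenge tilings, whose correlations decay as the inverse square of the distance. Moreover, $N^{-1/2}$ is the entire weight of a window of unit width. No general theorem can resolve such windows, because some local Hamiltonians have integer spectra \cite{Tasaki18}.

Here we prove the Gaussian law for both of Han's models, and we show that it persists below this barrier. Sections 2--5 give the results and the mechanism. The proofs are in the appendices.

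\section{2. Cube stacks and sphere stacks.}

Ground states of the antiferromagnet are stacks of cubes, and those of square ice are stacks of spheres \cite{Han09}. We treat both through their height functions \cite{Heights}. Sites are points of $\mathbb Z^2$, and distances are measured in the maximum norm. Put
\begin{equation}
\mathcal E=\{e_1,e_2,-e_1-e_2\},\ \alpha=\tfrac13\ \text{(cubes)};\qquad
\mathcal E=\{\pm e_1,\pm e_2\},\ \alpha=\tfrac12\ \text{(spheres)}.
\end{equation}
For $e\in\mathcal E$, an $e$-\textit{step} is an ordered pair $(z,z+e)$. Its two sites are neighbours, joined by a bond. A \textit{height function} $h$ changes along each step by $\alpha$ (a \textit{taut} step) or by $\alpha-1$ (a \textit{slack} step). For cubes, the bonds form a triangular lattice, and each triangle has exactly one slack step, its frustrated bond. For spheres, the sites are the plaquettes of the ice, and $2h$ is the usual height.

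A \textit{system} consists of a region $\Lambda$ with $N\ge4$ sites, a possibly empty set of \textit{pinned} sites, and a reference height function $h_0$. The region is a connected set of sites with all bonds between them, or a rectangular torus. The \textit{states} are the height functions $h$, modulo constants, for which $h-h_0$ is integer valued and constant on the pinned set. This includes fixed, free and mixed boundaries. On a torus $h_0$ may be multivalued while $h-h_0$ is single valued, so a system is one winding sector.

A \textit{basic flip} changes the height of one unpinned site by $\pm1$. The site can be lowered when its outgoing steps are all slack and its incoming steps are all taut. It can be raised in the opposite pattern. The network has the $N_n$ states as nodes and the basic flips as edges. The connectivity $k=k(x)$ of a state $x$ is its number of flippable sites.

We write $\Prob$ and $\E$ for the uniform distribution on states and its mean, and $\bar k=\E k$.

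\section{3. Network properties.}

Let $A$ be the adjacency matrix, and let $\rho(I)$ be the fraction of its eigenvalues in an interval $I$ of length $|I|$. Eigenvalues are \textit{not} rescaled. Let $\gamma_v$ be the centred Gaussian distribution of variance $v$.

Call $z$ a \textit{bulk site} if the lattice ball of radius $\ln N$ around it is embedded in $\Lambda$ and has no pinned site. We consider any sequence of systems with $N\to\infty$ such that
\begin{itemize}
\item[(a)] all but $o(N)$ sites are bulk sites;
\item[(b)] $\ln N_n\ge s_0N$ for a constant $s_0>0$.
\end{itemize}
No limit shape is assumed. Condition (b) holds whenever one state has a positive density of flippable sites, since non-adjacent sites flip independently. The box, tetrahedron, octahedron, alternating and free boundaries of ref.~\cite{Han09} therefore all qualify. Below, $C$ and $c$ are positive constants that depend at most on $s_0$, and statements about sequences are meant for large $N$.

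\medskip\noindent\textbf{Theorem 1.} \textit{Under (a) and (b), in either model, $\bar k\ge cN$, and there is a sequence $\delta_N\to0$ such that every interval $I$ satisfies}
\begin{equation}
\bigl|\rho(I)-\gamma_{\bar k}(I)\bigr|\le\frac{\delta_N|I|+C\eta}{\sqrt N},
\label{eq:main}
\end{equation}
\textit{with resolution $\eta=(\ln N)^{-1/2}$.}\medskip

Within a fixed number of standard deviations of zero, $\gamma_{\bar k}(I)$ is of order $|I|/\sqrt N$. For such windows, Eq.~\ref{eq:main} gives the local law
\begin{equation}
\#\{\text{eigenvalues in }I\}=(1+o(1))\,N_n\int_I\frac{e^{-\lambda^2/2\bar k}}{\sqrt{2\pi\bar k}}\,d\lambda
\qquad\text{whenever } |I|/\eta\to\infty .
\label{eq:local}
\end{equation}
Han's law is the case where $|I|$ is of order $\sqrt N$. Equation~\ref{eq:main} also shows that all gaps in this part of the spectrum are $O(\eta)$, and that no eigenvalue has multiplicity above $CN_n\eta/\sqrt N$.

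Condition (a) cannot be dropped. If we pin everything except a positive density of non-adjacent flippable sites, (b) still holds. The network is then a hypercube, and windows shorter than 2 can be empty.

\section{4. Quantum walks and kinks in phase spaces.}

Give each bond a two-level system that records its height difference. Every state $x$ is then a product vector $|x\rangle$. For an unpinned site $z$, let $a_z$ exchange the two flippable patterns on the bonds at $z$ and annihilate all other patterns. It is Hermitian with norm 1, and the operators of non-adjacent sites act on disjoint bonds. For a set $S$ of unpinned sites put $A_S=\sum_{z\in S}a_z$. The sum over all unpinned sites acts on the states as $A$.

Let $\rho_x$ be the spectral measure of $A$ in $|x\rangle$, so that $\rho=\E\rho_x$. Its Fourier transform is the return amplitude of a quantum walk on the network, $\varphi_x(t)=\langle x|e^{itA}|x\rangle$. With $\Delta_x=\sup_I|\rho_x(I)-\gamma_{k(x)}(I)|$, we have
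\begin{equation}
|\rho(I)-\E\gamma_k(I)|\le\E\Delta_x .
\label{eq:mix}
\end{equation}
Short times produce the Gaussian, and the remaining error comes from later returns of the walk (see Appendix A).

\medskip\noindent\textbf{Lemma 1.} \textit{There is an absolute constant $t_0\in(0,1)$ such that, for every state with $k\ge1$ and every $T\ge t_0$,}
\begin{equation}
\Delta_x\le C\Bigl(\frac1k+\frac1{T\sqrt k}+\int_{t_0}^T|\varphi_x(t)|\,\frac{dt}t\Bigr).
\label{eq:esseen}
\end{equation}

The choice $T=t_0$ gives the Berry--Esseen rate. To do better, as in Esseen's theorem for non-lattice sums \cite{Feller}, we must exclude revivals of $\varphi_x$ at long times. We use a small part of the surface whose motion can be solved.

The \textit{strip} of size $R\ge2$ at $z$ is the set of sites $z+(a,b)$ with $|a|\le2R$ and $|b|\le1$. A state has a \textit{kink} of size $R$ at $z$ if this strip is embedded in $\Lambda$, its middle row is unpinned, and $(z,z+e_1)$ is its only slack $e_1$-step. In a cube stack, this is the end of an unfinished row of cubes. It moves like a particle hopping on a line, whose return amplitude is the Bessel function $J_0(2t)$. This is the one-particle case of the known free-fermion motion of a single string \cite{Herzog19}. Such a particle never revives:
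\begin{equation}
\theta=\sup_{t\ge t_0}|J_0(2t)|<1 .
\end{equation}
Appendix B shows that the rest of the system, however disordered, needs a time of order $R$ to disturb the kink.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $x$ have kinks of size $R$ at $z_1,\dots,z_m$ with disjoint strips. Let $n_j$ project onto the step $(z_j,z_j+e_1)$ being slack. If $S$ contains the middle rows of the strips, then for $t\ge0$}
\begin{equation}
\bigl\|n_1\cdots n_m\,e^{itA_S}|x\rangle\bigr\|\le|J_0(2t)|^m+7mR\,e^{6t-R}.
\label{eq:kink}
\end{equation}

When $S$ contains all unpinned sites, the left side bounds $|\varphi_x(t)|$. Appendix C shows that extensive entropy alone forces a typical state to contain many kinks of size $c\sqrt{\ln N}$. Appendix D shows that $k$ concentrates and completes the proof of Theorem 1.

\section{5. Boundary effects.}

Large kinks are rare in the bulk, but a straight wall of the container supplies them. Consider cube stacks in an $L\times L\times L$ box, and sphere stacks in a tetrahedron of side $L$, i.e., $(L+1)\times(L+1)$ square ice with domain wall boundaries. In both cases $N$ is of order $L^2$, and the $b$th row from the wall has only $b$ slack $e_1$-steps. For a fixed number of rows, these are known to spread over a distance of order $\sqrt L$ \cite{GUE}. Appendix E gives a separation estimate for a growing number of rows, by one argument for both models.

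\medskip\noindent\textbf{Theorem 2.} \textit{For the box and the tetrahedron, Eqs.~\ref{eq:main} and \ref{eq:local} hold with $\eta=(\ln L)^{11}/\sqrt L$.}\medskip

For cube stacks we can also bound the width of the connectivity distribution, which removes the term $\delta_N$ (see Appendix F).

\medskip\noindent\textbf{Theorem 3.} \textit{For the box, $\Var k\le CL^2\ln L$ and}
\begin{equation}
\sup_I\bigl|\rho(I)-\gamma_{\bar k}(I)\bigr|\le C\,\frac{(\ln L)^{11}}{L^{3/2}} .
\label{eq:box}
\end{equation}
For comparison, the Berry--Esseen rate for a system of this size is $1/L$.

\section{6. Discussion and outlook.}

The Gaussian spectrum has three separate causes. The locality of flips makes the spectrum seen from each node Gaussian. The uniqueness of the Gibbs measure of each slope gives almost all nodes the same variance. Mobile kinks remove the fine structure. A hypercube is Gaussian at every node, with one variance, but it has no kinks. The local law thus separates these phase spaces from those of independent spins, which limiting moments cannot do. It also counts the levels of two interacting quantum Hamiltonians in energy shells of vanishing width.

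Several questions remain. We do not know the smallest valid $\eta$, or whether containers without a straight wall allow a power law. Equation~\ref{eq:local} does not cover the far tails of the spectrum. For sphere stacks we have no rate for $\delta_N$, although a bound $\Var k=O(L^{5/2})$ would extend Eq.~\ref{eq:box} to the tetrahedron. Finally, we prove that the connectivity concentrates, but not that its distribution has the Gaussian shape observed in ref.~\cite{Han09}.

\section{Appendix A: The return amplitude at short times}

We prove Lemma 1 by the cluster expansion used for product states in refs.~\cite{Wild23,Cramer26}, keeping track of $k$ in place of $N$.

Expand $\varphi_x(t)$ in words $a_{z_1}\cdots a_{z_n}$, and let $w(\Gamma)$ collect the words whose set of sites is exactly $\Gamma$. Then $|w(\Gamma)|\le(e^{|t|}-1)^{|\Gamma|}$. For nonempty $\Gamma$, $w(\Gamma)=0$ unless $\Gamma$ contains a flippable site of $x$. Since $|x\rangle$ is a product vector, $w$ factorizes over the connected components of $\Gamma$. Hence $\varphi_x$ is the partition function of a gas of connected sets, called polymers, that may not touch (overlap or be adjacent).

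The Koteck\'y--Preiss theorem \cite{KP86} assumes that
\[
\sum_{\Gamma'\text{ touching }\Gamma}|w(\Gamma')|\,e^{|\Gamma'|}\le|\Gamma|\quad\text{for every polymer }\Gamma .
\]
It states that $\ln\varphi_x$ is then a convergent sum over clusters of polymers of nonzero weight, and that the clusters touching $\Gamma$ contribute at most $|\Gamma|$ in absolute value. A site lies in at most $(6e)^j$ connected sets of size $j$. For complex $|t|\le t_1=1/400$, the left side is therefore at most $7|\Gamma|\sum_{j\ge1}[6e^2(e^{|t|}-1)]^j\le|\Gamma|$. Every cluster contains a flippable site, so $\ln\varphi_x$ is analytic with $|\ln\varphi_x|\le k$ on this disc.

The first three moments of $\rho_x$ are $0,k,0$, because one or three flips cannot restore a state when $N\ge4$. Cauchy's estimates give $|\ln\varphi_x(t)+kt^2/2|\le2k(|t|/t_1)^4$ for $|t|\le t_1/2$. For a small absolute $t_0$, it follows that
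\[
|\varphi_x(t)-e^{-kt^2/2}|\le Ckt^4e^{-kt^2/4}\qquad(-t_0\le t\le t_0).
\]
Esseen's smoothing inequality \cite{Feller} states that
\[
\Delta_x\le C\int_0^T|\varphi_x(t)-e^{-kt^2/2}|\,\frac{dt}t+\frac C{T\sqrt k}.
\]
The range $t\le t_0$ and the Gaussian tail beyond $t_0$ each contribute $O(1/k)$. This proves Lemma 1.

\section{Appendix B: Dynamics of kinks}

We prove Lemma 2. Put one kink at the origin, and write $[a,b]$ for the $e_1$-step that starts at $(a,b)$. Its \textit{track} is $\Sigma=\{(a,0):|a|<R\}$. Its \textit{fence} consists of the other sites adjacent to $\Sigma$, of which there are at most $4R+4\le6R$. At any site that has both of its $e_1$-steps, a flip requires exactly one of them to be slack and exchanges their values.

\textit{Motion on the track.} Suppose that $[j,0]$ is the only slack $e_1$-step in the strip, with $-R\le j<R$, and let $p=(j,0)$. On the track, only $p$ and $p+e_1$ can be flippable. Write $\nabla_eh(q)=h(q+e)-h(q)$. For $e\ne\pm e_1$, apply the identity
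\[
\nabla_eh(q+e_1)-\nabla_eh(q)=\nabla_{e_1}h(q+e)-\nabla_{e_1}h(q)
\]
at $q=p$ and $q=p-e$, where its right side is $1$ and $-1$, respectively. It shows that the $e$-step out of $p$ is slack and the $e$-step into $p$ is taut, with the opposite pattern at $p+e_1$. So both sites are indeed flippable, and their flips move the slack step to $[j-1,0]$ and $[j+1,0]$.

Thus $A_\Sigma$ acts on the orbit of $x$ as the adjacency matrix of the path $-R\le j<R$. Closed walks from 0 of length below $2R$ are the same as on $\mathbb Z$. Using $\sum_{j\ge n}u^j/j!\le e^{eu-n}$, we obtain
\begin{equation}
\bigl|\langle x|e^{itA_\Sigma}|x\rangle-J_0(2t)\bigr|\le\sum_{j\ge2R}\frac{(2t)^j}{j!}\le e^{6t-2R}.
\label{eq:track}
\end{equation}

Let $S'$ be $S$ with all $m$ fences removed, and let $\psi(t)=e^{itA_{S'}}|x\rangle$. The tracks and the remainder of $S'$ act on disjoint bonds. Hence $\|n_1\cdots n_m\psi(t)\|$ is the product of the moduli of the $m$ track amplitudes. By Eq.~\ref{eq:track} it is at most $|J_0(2t)|^m+me^{6t-2R}$.

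\textit{Restoring the fences.} Fix a row $b$ of one strip. Let $\pi_a$ project onto $[a,b]$ being slack, and put $u_a(t)=\|\pi_a\psi(t)\|$. For $-2R<a<2R-1$, a flip can make $[a,b]$ slack only if $[a-1,b]$ or $[a+1,b]$ was slack. Since $\pi_aA_{S'}\pi_a$ is Hermitian, Duhamel's formula gives
\[
u_a(t)\le u_a(0)+\int_0^t\|\pi_aA_{S'}(1-\pi_a)\psi(s)\|\,ds\le u_a(0)+\int_0^t\bigl(u_{a-1}+u_{a+1}\bigr)\,ds .
\]
Start from an $e_1$-step at a fence site. All steps within distance $R-2$ in its row are initially taut and lie in the stated range of $a$. Iterating $R-1$ times therefore gives $u_a(t)\le(2t)^{R-1}/(R-1)!$. For a fence site $z$, $\|a_z\psi(t)\|$ is at most twice this bound. A second use of Duhamel's formula gives
\[
\bigl\|e^{itA_S}|x\rangle-\psi(t)\bigr\|\le\int_0^t\|(A_S-A_{S'})\psi(s)\|\,ds\le6mR\,\frac{(2t)^R}{R!}\le6mR\,e^{6t-R}.
\]
Adding the two bounds proves Lemma 2.

\section{Appendix C: Entropy produces flips and kinks}

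The following is a pattern theorem in the spirit of Kesten's theorem for self-avoiding walks \cite{Kesten63}.

\medskip\noindent\textbf{Lemma 3.} \textit{Assume (a) and (b), and let $\ell=\lceil\ln^2N\rceil$. There are $\epsilon,c>0$ such that, with probability at least $1-N^{-2}$, a state has $k\ge\epsilon N$ and has $\ell$ kinks of size $R=\lfloor c\sqrt{\ln N}\rfloor$ at mutual distances above $2\ell$.}\medskip

Cut the lattice into squares of $r\times r$ sites, with $r=o(\ln N)$, and keep those that contain a bulk site. There are at most $N/r^2$ of them, and they cover all but $o(N)$ sites. Let $d(y,z)$ be the least number of steps from $y$ to $z$. Near any kept square, $h(z)-h(y)\le\alpha d(y,z)$. A shortest path uses at most two directions, in any order. One of them occurs at least $\|z-y\|_\infty$ times.

\textit{Many flips.} Inside a square, a site without a taut outgoing step can be lowered. Following taut steps from $z$ raises the height, so it leads to a site $y$ that can be lowered or lies on the rim of the square. Hence
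\[
h(z)=\max_y\,[h(y)-\alpha d(z,y)],
\]
where $y$ runs over these two kinds of sites. A state is therefore determined by the bonds that touch no square's interior, together with the positions and heights of the interior sites that can be lowered. There are at most $12N/r+o(N)$ such bonds. Each height has at most $2r$ values relative to a corner of its square. The number of states with $k<\epsilon N$ is thus at most
\[
2^{12N/r+o(N)}\sum_{j\le\epsilon N}\binom Nj(2r)^j\le e^{s_0N/2},
\]
if we first fix $r$ large and then $\epsilon$ small. By (b), $\Prob(k<\epsilon N)\le e^{-s_0N/2}$.

\textit{Room for a kink.} Now take $r=\lceil100R/\epsilon\rceil$, and call a square \textit{rich} if it has at least $\epsilon r^2/2$ flippable sites. If $k\ge\epsilon N$, at least $\epsilon N/(4r^2)$ squares are rich. Take one, and let $Q$ be the concentric square of side $3r$. We claim that the interior of $Q$ can be refilled so as to have a kink of size $R$ in the central square.

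At most $4r$ lattice lines meet the rich square. On each line, at most $12R$ of its flippable sites fail to have $6R$ others on both sides. Since $48Rr<\epsilon r^2/2$, some site $z$ has $6R$ flippable sites of the square on each of its rays. Every flippable site is an endpoint of a slack $e$-step, for each $e\in\mathcal E$. So each segment from $z$ to $z+re$, and each segment from $z-re$ to $z$, contains at least $3R$ slack $e$-steps.

With $y$ running over the rim of $Q$, define
\[
h^+(p)=\min_y[h(y)+\alpha d(y,p)],\qquad h^-(p)=\max_y[h(y)-\alpha d(p,y)].
\]
Their increments along steps are at most $\alpha$ and are congruent to $\alpha$ modulo 1. Every step lies on a closed path of $1/\alpha$ steps, so $h^\pm$ are height functions. They equal $h$ on the rim. Each rim site is at distance at least $r$ from $z$, so a shortest path between them, in either direction, can be ordered to contain one of the above segments. Hence $h^+(z)\ge h(z)+3R$ and $h^-(z)\le h(z)-3R$.

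The height function
\[
g\bigl(z+(a,b)\bigr)=h(z)+\alpha(a+b)-\mathbf 1[\,b>0,\text{ or }b=0\text{ and }a>0\,]
\]
has $(z,z+e_1)$ as its only slack $e_1$-step. The difference of two height functions changes by at most 1 across a bond, and the strip at $z$ is within $3R$ bonds of $z$. Therefore $h^-\le g\le h^+$ on the strip. Minima and maxima of height functions that differ by integers are again height functions. So $\max(h^-,\min(h^+,g))$ is a height function that equals $h$ on the rim and $g$ on the strip, as claimed.

\textit{Many kinks.} Split the squares greedily into at most $C\ln^4N$ classes, so that squares of one class are more than $3r\ell$ apart. Fix a class, and condition on all bonds that do not touch the interiors of its enlarged squares $Q$. The fillings of these squares are then independent and uniform. Each has at most $2^{9r^2}$ fillings, which is at most $N^{1/2}$ for small $c$.

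Call $Q$ \textit{favourable} if some filling has a kink of size $R$ in the central square. This depends only on the conditioning, and a favourable square has such a kink with probability at least $N^{-1/2}$. If $N^{3/4}$ squares of the class are favourable, Chernoff's bound shows that fewer than $\ell$ have kinks with probability at most $\exp(-N^{1/4}/8)$. When $k\ge\epsilon N$, some class has $N^{3/4}$ rich squares, whose enlargements are favourable. Summing over the classes proves Lemma 3.

\section{Appendix D: Proof of the local Gaussian law}

\noindent\textbf{Lemma 4.} \textit{Under (a), $\E|k-\bar k|=o(N)$.}\medskip

For regions with a limit shape, closely related results are in refs.~\cite{Sheffield05,Aggarwal23}. We give a proof that needs no limit shape. It uses two known facts.

The first is Daykin's inequality \cite{Daykin}. For finite families $X,Y$ of integer functions on a finite set,
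\begin{equation}
|X|\,|Y|\le|X\vee Y|\,|X\wedge Y|,
\label{eq:daykin}
\end{equation}
where $X\vee Y$ and $X\wedge Y$ consist of the pointwise maxima and minima of pairs from $X\times Y$.

The second is Sheffield's theorem (ref.~\cite{Sheffield05}, Chapters 6 and 9; for lozenges see also ref.~\cite{KOS06}). Call a law on the height differences of $\mathbb Z^2$ Gibbs if the filling of every finite region is uniform given its exterior. In either model, each slope $u$ with $u\cdot e<\alpha$ for all $e\in\mathcal E$ has exactly one ergodic Gibbs measure. The ergodic components of a translation-invariant Gibbs measure are Gibbs (ref.~\cite{Sheffield05}, Chapter 3).

\textit{Height differences.} Let $z_0,\dots,z_n$ be a path of distinct sites. We adapt the martingale of ref.~\cite{CEP96} to show that
\begin{equation}
\Var[h(z_n)-h(z_0)]\le n/4 .
\label{eq:cep}
\end{equation}
The allowed integer functions $f=h-h_0$ are closed under minima, maxima and addition of integers. Normalize $f(z_0)=0$ and reveal $f$ along the path. At each stage there are at most two possible lists of revealed values, and they satisfy $\xi\le\xi'\le\xi+1$.

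Apply Eq.~\ref{eq:daykin} with $X$ the functions with data $\xi$ in an increasing event, and $Y$ all functions with data $\xi'$. It shows that the conditional law increases stochastically with the data. The conditional means of $f(z_n)$ under $\xi$ and $\xi'$ thus differ by at most 1. Each martingale increment has variance at most $1/4$, which gives Eq.~\ref{eq:cep}.

\textit{Two copies.} View two independent uniform states $x,x'$ from a common uniformly chosen site. By compactness, every subsequence has a further subsequence along which this view converges locally in law to a pair $(\omega,\omega')$ of configurations on $\mathbb Z^2$. By (a), the limit is translation invariant and both marginals are Gibbs.

By the ergodic theorem, the mean gradient and the density of flippable sites in an $n\times n$ block converge as $n\to\infty$. Their limits $u(\omega)$ and $\kappa(\omega)$ are those of the ergodic component of $\omega$. By Eq.~\ref{eq:cep}, the mean gradients of the two copies differ by $O(n^{-1/2})$ in $L^2$. Hence $u(\omega)=u(\omega')$ almost surely.

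If $u\cdot e=\alpha$ for some $e$, all $e$-steps are taut and $\kappa=0$. Otherwise Sheffield's theorem shows that $u$ determines $\kappa$. In both cases $\kappa(\omega)=\kappa(\omega')$.

For fixed $n$, $k/N$ is the average of the block density over all positions, up to $o(1)$. Letting $N\to\infty$ and then $n\to\infty$ gives $\E|k(x)-k(x')|=o(N)$. Jensen's inequality proves Lemma 4.

\textit{Proof of Theorem 1.} Take a state as in Lemma 3, with kinks at $z_1,\dots,z_\ell$. The error term of Eq.~\ref{eq:kink} is too large to treat these kinks together, so we first decouple them on the longer scale $\ell$. Let $S_j$ consist of the unpinned sites at distance less than $\ell$ from $z_j$. The Lieb--Robinson bound for finite-range interactions \cite{LR} gives
\[
\bigl\|e^{-itA}n_je^{itA}-e^{-itA_{S_j}}n_je^{itA_{S_j}}\bigr\|\le Ce^{v|t|-\ell}
\]
with absolute constants $C$ and $v$. The truncated operators act on disjoint bonds, so their expectation in $|x\rangle$ factorizes. For $t_0\le t\le R/12$, Lemma 2 with $m=1$ now gives
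\[
|\varphi_x(t)|^2\le\langle x|\prod_je^{-itA}n_je^{itA}|x\rangle
\le\bigl(\theta+7Re^{-R/2}\bigr)^{2\ell}+C\ell e^{vR/12-\ell}\le N^{-4}.
\]
Lemma 1 with $T=R/12$ yields $\Delta_x\le C/(R\sqrt N)$. The remaining states have probability at most $N^{-2}$, so $\E\Delta_x\le C\eta/\sqrt N$.

Lemma 3 also gives $\bar k\ge\epsilon N/2$. When $k\ge\epsilon N$, the densities of $\gamma_k$ and $\gamma_{\bar k}$ differ everywhere by at most $C|k-\bar k|N^{-3/2}$. Equation~\ref{eq:mix} therefore implies
\begin{equation}
|\rho(I)-\gamma_{\bar k}(I)|\le\E\Delta_x+C|I|\,\frac{\E|k-\bar k|}{N^{3/2}}+N^{-2}.
\label{eq:final}
\end{equation}
By Lemma 4, this is Eq.~\ref{eq:main}.

\section{Appendix E: Kinks near a straight wall}

We prove Theorem 2. Number the rows $b=0,1,\dots$ from a pinned side whose $e_1$-steps are taut. For $1\le b\le L$, row $b$ has the sites $0,\dots,L+b$ (cubes) or $0,\dots,L+1$ (spheres), and its two end sites are pinned. Call a slack step $[y,b]$ a \textit{hole} at position $y$. Row $b$ has exactly $b$ holes $y^b_1<\dots<y^b_b$, and they interlace:
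\[
y^{b+1}_j\le y^b_j\le y^{b+1}_{j+1}-\chi,\qquad \chi=1\ \text{(cubes)},\quad\chi=0\ \text{(spheres)}.
\]
Given one row, the earlier rows are uniform among such arrays. These are the standard correspondences with Gelfand--Tsetlin patterns \cite{CLP98} and monotone triangles \cite{Bressoud99}.

The law of the first hole is known from ref.~\cite{CLP98} for cubes and from the refined alternating sign matrix theorem \cite{Zeilberger96} for spheres:
\[
\Prob(y^1_1=p)\propto\prod_{i=1}^{L-\chi}(p+i)(L-p+i)\propto\prod_{i=1}^{L-\chi}\Bigl(1-\frac{(p-L/2)^2}{(i+L/2)^2}\Bigr),\qquad0\le p\le L.
\]
The last product is at most 1, and it is at least $1/2$ for $|p-L/2|\le\sqrt{L/8}$. Hence $\max_p\Prob(y^1_1=p)\le C/\sqrt L$.

\textit{The second row is wide.} Let $D=y^2_2-y^2_1+1-\chi$ be the number of positions open to the first hole. We claim that
\begin{equation}
\E(1/D)\le C/\sqrt L .
\label{eq:D}
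\end{equation}
Let $Z(p,q)$ count the configurations of rows $b\ge2$ in which row 2 has holes at $p<q$. Their sum $Z$ satisfies $\E(1/D)=Z/N_n$.

For $p<q<p'<q'$, take heights $h$ counted by $Z(p,q)$ and $h'$ counted by $Z(p',q')$. The four holes cut row 2 into five intervals. Relative to a taut row, $h+1$ takes the values $1,0,-1,-1,-1$ on them, and $h'$ takes the values $0,0,0,-1,-2$. Thus $\max(h+1,h')-1$ has holes at $p,p'$, and $\min(h+1,h')$ has holes at $q,q'$. Both have the correct pinned values. Equation~\ref{eq:daykin} gives
\begin{equation}
Z(p,q)\,Z(p',q')\le Z(p,p')\,Z(q,q').
\label{eq:switch}
\end{equation}

For an integer $j$, split $Z=Z^-_j+Z^0_j+Z^+_j$ according to whether $q-\chi<j$, $p\le j\le q-\chi$, or $j<p$. Then $Z^0_j=N_n\Prob(y^1_1=j)$. Summing Eq.~\ref{eq:switch} gives $Z^-_jZ^+_j\le(Z^0_j)^2$. Choose $j$ with $Z^-_j\le Z/2<Z^-_{j+1}$. Since $Z^-_{j+1}\le Z^-_j+Z^0_j$, both $Z^\pm_j$ are at least $Z/2-Z^0_j$. It follows that $Z\le4Z^0_j$, which proves Eq.~\ref{eq:D}.

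\medskip\noindent\textbf{Lemma 5.} \textit{Let $y$ be uniform among the integer solutions, modulo a common shift, of $n$ inequalities $y_u-y_v\le c_{uv}$, and suppose there are finitely many. If $y_p-y_q$ takes two values that differ by $w\ge0$, then $\Prob(y_p-y_q=g)\le Cn^3/(w+1)$ for every $g$.}\medskip

\textit{Proof.} After exchanging $p$ and $q$ if necessary, some solution has $y_p-y_q\ge g+w/2$. Take any solution with $y_p-y_q=g$. For each inequality, draw an arrow $u\to v$ of length $c_{uv}-y_u+y_v\ge0$. Comparison with the first solution shows that every directed path from $p$ to $q$ has length at least $w/2$.

Let $s=\lfloor w/(2n(n+1))\rfloor$. We may assume $s\ge1$, as otherwise the bound is trivial. Choose the least $j\in\{0,\dots,n\}$ for which no arrow has its length in $[js,(j+1)s)$. Let $U$ be the set reachable from $p$ by arrows shorter than $js$. Then $q\notin U$, and every arrow leaving $U$ has length at least $(j+1)s$.

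Adding any $i\in\{0,\dots,s-1\}$ to the variables in $U$ gives a solution $y'$. Arrows inside $U$ keep their lengths, and arrows leaving $U$ still have length at least $js$. Thus $(y',j)$ determines $U$, then $i=y'_p-y'_q-g$, and then $y$. Counting gives $\Prob(y_p-y_q=g)\le(n+1)/s$, which proves the lemma.

\textit{Isolated holes.} Let $M=\lceil C_1\ln L\rceil$, where $C_1$ is so large that $\theta^{M-1}\le L^{-3}$. Condition on row $M$. Put $v^b_j=y^b_j-j$, and let $w=v^M_{i+1}-v^M_i$ be the largest gap in this row, with $i$ minimal. Interlacing gives $y^M_M-y^M_1\ge D-1$, so $w+1\ge D/M$.

Order the labels by $(b+1,j)\preceq(b,j)\preceq(b+1,j+1)$. Every order-preserving $v$ with the given row $M$ yields a legal array, for either value of $\chi$. Examples are
\[
v=v^M_1+\sum_{l=1}^{M-1}(v^M_{l+1}-v^M_l)\,\mathbf 1_{U_l},
\]
where $U_l$ is any upward closed set that meets row $M$ in $\{j>l\}$. We can enlarge $U_i$ from $\{j>i\}$ to $\{j-b>i-M\}$ one label at a time, through such sets. For each $1\le b<M$, the \textit{marked} label $(b,\min(i,b))$ is added on the way. Hence, for each marked hole, two legal arrays differ only in its position, and they differ there by $w$.

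Let $G$ be the least difference in position, in absolute value, between a marked hole and any other hole in rows $1,\dots,M$. There are at most $M^3$ such pairs. The conditioned arrays are the solutions of $O(M^2)$ difference inequalities. Lemma 5 and Eq.~\ref{eq:D} give, for every $g$,
\begin{equation}
\Prob(G=g)\le CM^9\,\E\frac1{w+1}\le\frac{CM^{10}}{\sqrt L}.
\label{eq:G}
\end{equation}

Suppose that $G\ge G_0=C_2\ln L$, and let $R=\lfloor G/5\rfloor$. We take $C_2$ so large that $G_0\ge2M$ and $7MRe^{-R/2}\le L^{-3}$. Each marked hole has its position in $[y^M_1+G,\,y^M_M-G]$, so its strip lies between positions 1 and $L$. The marked holes are therefore $M-1$ kinks of size $R$ with disjoint strips. Lemma 2 gives $|\varphi_x(t)|\le2L^{-3}$ for $t_0\le t\le R/12$.

If also $k\ge\epsilon N$, Lemma 1 gives $\Delta_x\le C/(GL)$, since $G\le2L$. If $G<G_0$ and $k\ge\epsilon N$, we use $\Delta_x\le C/L$. Averaging with Eq.~\ref{eq:G} and Lemma 3 gives
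\begin{equation}
\E\Delta_x\le N^{-2}+\frac{CM^{10}}{L^{3/2}}\Bigl(G_0+\sum_{g=1}^{2L}\frac1g\Bigr)\le C\,\frac{(\ln L)^{11}}{L^{3/2}}.
\label{eq:wall}
\end{equation}
Substitution in Eq.~\ref{eq:final} proves Theorem 2.

\section{Appendix F: Connectivity fluctuations of cube stacks}

We prove Theorem 3. The taut $e_1$-steps form $L$ non-intersecting paths through the rows $0,\dots,2L$, and each path advances by 0 or 1 per row. Let $\tau(a,b)$ indicate that $[a,b]$ is taut. This point process is determinantal, with the extended Hahn kernel \cite{Johansson05}. We use the form in ref.~\cite{Gorin08}, Propositions 3 and 5:
\[
K(a,b;a',b')=
\begin{cases}
\displaystyle\sum_{n<L}\ \prod_{j=b'}^{b-1}(c^j_n)^{-1}\,f^b_n(a)f^{b'}_n(a'),&b\ge b',\\[3mm]
\displaystyle-\sum_{n\ge L}\ \prod_{j=b}^{b'-1}c^j_n\ f^b_n(a)f^{b'}_n(a'),&b<b',
\end{cases}
\qquad
c^j_n=\sqrt{\Bigl(1-\frac n{L+j}\Bigr)\Bigl(1-\frac n{3L-j-1}\Bigr)} .
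\]
Here the $f^b_n$ with $0\le n<L+\min(b,2L-b)$ are orthonormal on row $b$, and the sums run over the indices present in both rows.

Multiply $K$ by $\prod_{j<b}c^j_{L-1}/\prod_{j<b'}c^j_{L-1}$, which changes no principal minor. This replaces every $c^j_n$ by $c^j_n/c^j_{L-1}$. For the indices that occur, $c^j_{n'}/c^j_n\le e^{-(n'-n)/(3L)}$ when $n\le n'$. The block of $K$ between rows $b$ and $b'$ thus has fewer than $2L+1$ singular values, bounded by $\exp[-|b-b'|\,|n-L+1|/(3L)]$. Consequently all entries have modulus at most 1, and
\begin{equation}
\sum_{p,q}K(p,q)^2\le\sum_{b,b'}\frac{CL}{1+|b-b'|}\le CL^2\ln L .
\label{eq:HS}
\end{equation}

A flip moves one point of one path to the left or to the right. A move from $(a,b)$ to $(a-1,b)$ is possible exactly when
\[
\tau(a-1,b-1)\,[1-\tau(a-1,b)]\,\tau(a,b+1)=1 .
\]
Write $F_U$ for this indicator, where $U$ is its triple of points. By the half-turn symmetry of the hexagon, the numbers of left and right moves have the same law. So $\Var k\le4\Var\sum_UF_U$.

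For disjoint $U$ and $V$, inclusion--exclusion expresses $\E F_UF_V$ as the $6\times6$ minor of $K$ on $U\cup V$, with 1 subtracted on the diagonal at the two vacant points. Its entries still have modulus at most 1. In the expansion of this determinant, the permutations that preserve $U$ sum to $\E F_U\,\E F_V$. Every other term contains one entry from $U\times V$ and one from $V\times U$. Therefore
\[
|\operatorname{Cov}(F_U,F_V)|\le C\sum_{p\in U,\,q\in V}\bigl[K(p,q)^2+K(q,p)^2\bigr].
\]
Each point lies in at most three triples, and only $O(L^2)$ pairs of triples overlap. Equation~\ref{eq:HS} now gives $\Var k\le CL^2\ln L$.

Finally, $v\,\partial_v\gamma_v(I)$ and $v^2\partial_v^2\gamma_v(I)$ are bounded uniformly in $v>0$ and $I$. Hence $\gamma_k(I)$ differs from its tangent line at $\bar k$ by at most $C(k-\bar k)^2/\bar k^2$. This is Taylor's theorem when $|k-\bar k|\le\bar k/2$, and it follows from boundedness otherwise. The linear term has mean zero, so
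\[
|\E\gamma_k(I)-\gamma_{\bar k}(I)|\le C\,\frac{\Var k}{\bar k^2}\le C\,\frac{\ln L}{L^2}.
\]
Together with Eqs.~\ref{eq:mix} and \ref{eq:wall}, this proves Theorem 3.

\begin{thebibliography}{99}
\bibitem{Han09} Y. Han, \textit{Phase-space networks of geometrical frustrated systems}, arXiv:0902.3158; Phys. Rev. E \textbf{80}, 051102 (2009).
\bibitem{Han10} Y. Han, Phys. Rev. E \textbf{81}, 041118 (2010); Y. Peng, F. Wang, M. Wong and Y. Han, Phys. Rev. E \textbf{84}, 051105 (2011).
\bibitem{Le26} B. B. Le, S.-H. Lee and G.-W. Chern, arXiv:2601.05933 (2026).
\bibitem{Xie26} H. Xie and Y. Han, arXiv:2612.38759 (2026).
\bibitem{RK88} D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. \textbf{61}, 2376 (1988).
\bibitem{Hartmann04} M. Hartmann, G. Mahler and O. Hess, Lett. Math. Phys. \textbf{68}, 103 (2004).
\bibitem{Cramer26} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c{t}\u{a}, \'A. M. Alhambra and M. Scandi, \textit{A Berry-Esseen bound for quantum lattice systems}, arXiv:2605.03829 (2026).
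\bibitem{Tasaki18} H. Tasaki, J. Stat. Phys. \textbf{172}, 905 (2018); arXiv:1609.06983.
\bibitem{Heights} H. W. J. Bl\"ote and H. J. Hilhorst, J. Phys. A \textbf{15}, L631 (1982); H. van Beijeren, Phys. Rev. Lett. \textbf{38}, 993 (1977).
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Secs. XVI.3--4.
\bibitem{Herzog19} J. Herzog-Arbeitman, S. Mantilla and I. Sodemann, Phys. Rev. B \textbf{99}, 245108 (2019).
\bibitem{GUE} K. Johansson and E. Nordenstam, Electron. J. Probab. \textbf{11}, 1342 (2006); V. Gorin, Commun. Math. Phys. \textbf{332}, 437 (2014).
\bibitem{Wild23} D. S. Wild and \'A. M. Alhambra, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{KP86} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{Kesten63} H. Kesten, J. Math. Phys. \textbf{4}, 960 (1963).
\bibitem{Sheffield05} S. Sheffield, \textit{Random Surfaces}, Ast\'erisque \textbf{304} (2005); arXiv:math/0304049.
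\bibitem{Aggarwal23} A. Aggarwal, Ann. Math. \textbf{198}, 881 (2023); arXiv:1907.09991.
\bibitem{Daykin} D. E. Daykin, Nanta Math. \textbf{10}, 58 (1977); R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete \textbf{43}, 183 (1978).
\bibitem{KOS06} R. Kenyon, A. Okounkov and S. Sheffield, Ann. Math. \textbf{163}, 1019 (2006).
\bibitem{CEP96} H. Cohn, N. Elkies and J. Propp, Duke Math. J. \textbf{85}, 117 (1996).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. \textbf{124}, 1 (2006).
\bibitem{CLP98} H. Cohn, M. Larsen and J. Propp, New York J. Math. \textbf{4}, 137 (1998).
\bibitem{Bressoud99} D. M. Bressoud, \textit{Proofs and Confirmations} (Cambridge University Press, 1999).
\bibitem{Zeilberger96} D. Zeilberger, New York J. Math. \textbf{2}, 59 (1996).
\bibitem{Johansson05} K. Johansson, Ann. Inst. Fourier \textbf{55}, 2129 (2005).
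\bibitem{Gorin08} V. Gorin, Funct. Anal. Appl. \textbf{42}, 180 (2008); numbering as in arXiv:0708.2349.
\end{thebibliography}

\end{document}
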